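\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{qu}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On upper bounds for the centro-affine curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The centro-affine curvature of a smooth, strictly convex planar body of area $\pi$ takes the value $1$ somewhere. Ivaki asked whether the same is true in $\mathbb{R}^n$, $n\geq3$, for bodies with the volume of the unit ball. We show that the answer is negative for every $n\geq 36$. In fact, the curvature of such a body can be exponentially small in $n$ at every point, and no faster decay is possible for origin-symmetric bodies. The examples come from a dimension-free theorem: every convex body contains a smooth convex body, with a fraction $\theta$ of its volume, whose centro-affine curvature is at most $1/(1-\theta)$ times that of the ball of equal volume. In $\mathbb{R}^3$ we prove that the answer is positive for origin-symmetric bodies, and that an upper bound on the curvature alone controls the Banach--Mazur distance to the ball.
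\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal{K}^n$ be the set of convex bodies in $\mathbb{R}^n$, $n\geq2$, and let $\mathcal{F}^n$ consist of those with smooth boundary of positive Gauss curvature. A subscript $0$ indicates that the origin is an interior point. We write $V$ for volume, $B$ for the unit ball, $\kappa_n=V(B)$, and $\sigma$ for the Lebesgue measure of $S^{n-1}$. A body is \emph{unconditional} if it is symmetric in every coordinate hyperplane.

For $K\in\mathcal{F}_0^n$, let $h_K$ be the support function and $f_K$ the reciprocal Gauss curvature, both regarded as functions of the outer unit normal. The \emph{centro-affine curvature} of $K$ is
\[H_K=(h_K^{n+1}f_K)^{-1}.\]
A map $\ell\in GL(n)$ multiplies the values of $H_K$ by $(\det\ell)^{-2}$. Hence
\[\mathcal{M}(K):=\frac{V(K)^2}{\kappa_n^2}\max_{S^{n-1}}H_K,\qquad \mathcal{R}_{-n}(K):=\frac{\max H_K}{\min H_K}\]
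are $GL(n)$ invariant. Both equal $1$ for origin-centred ellipsoids.

By the theorem of J\"orgens, Calabi and Pogorelov, $H_K$ is constant only for these ellipsoids. Ivaki \cite{Iva22} proved that this statement is stable, globally in the plane and near ellipsoids in higher dimensions. For related stability and uniqueness results on the $L_p$-curvature, see \cite{BS24,HI25,IM23}. The planar proof rests on a lemma of Andrews, by which $H_K$ takes the value $1$ whenever $V(K)=\pi$. This led to the following problem.

\begin{qu}[{\cite[Question 3]{Iva22}}]
Let $n\geq3$, and let $K\in\mathcal{F}_0^n$ have volume $\kappa_n$. Must $H_K$ take the value $1$?
\end{qu}

For such a body $\min H_K\leq1$; see \eqref{eq:min}. The question is therefore whether $\mathcal{M}\geq1$. Equivalently, does $H_K\leq1$ force $V(K)\geq\kappa_n$? This would be a sharp volume comparison theorem for centro-affine geometry. Applied to $K$ and its polar body $K^*$, it would give the reverse Santal\'o inequality $V(K)V(K^*)\geq\kappa_n^2\mathcal{R}_{-n}(K)^{-1/2}$. The Bourgain--Milman inequality gives $\mathcal{M}\geq c^n$; compare the inequalities of Werner and Ye for $p<-n$ \cite[Thm.~4.2]{WY08}. Our first theorem shows that an exponential loss really occurs.

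\begin{theorem}\label{thm:negative}
For every $n\geq36$ there is an unconditional body $K\in\mathcal{F}_0^n$ with $V(K)=\kappa_n$ and
\[\max_{S^{n-1}}H_K<\min\left\{1,\ 4(n+1)^{\frac32}\left(\frac e\pi\right)^n\right\}.\]
On the other hand, $\mathcal{M}\geq2^{-n}$ for all origin-symmetric bodies in $\mathcal{F}_0^n$.
\end{theorem}

The reason is a general phenomenon. One can trim an arbitrary convex body so that its centro-affine curvature is bounded by a multiple of that of the ball, and the multiple does not depend on the dimension. Below, $s(K)$ is the Santal\'o point of $K$.

\begin{theorem}\label{thm:trim}
Let $P\in\mathcal{K}^n$ and $\theta\in(0,1)$. There is $K\in\mathcal{F}^n$ such that
\[K\subseteq P,\qquad V(K)>\theta V(P),\qquad \mathcal{M}(K-s(K))<\frac1{1-\theta}.\]
\end{theorem}

We obtain $K$ from an obstacle problem for the volume of the polar body, in which the curvature bound appears as a Lagrange multiplier. The proof allows the numerator $1$ to be replaced by the largest normalized volume product of a convex subset of $P$ of volume $\theta V(P)$. For the cube we show that this number is exponentially small, and Theorem~\ref{thm:negative} follows.

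The closest constructions we know of are the convex subsets of maximal affine surface area \cite{Bar97,GHSW20} and Klartag's affine hemispheres \cite{Kla18}.

In dimension three the picture is different, at least under symmetry. Let $d_{\mathcal{BM}}$ denote the Banach--Mazur distance.

\begin{theorem}\label{thm:three}
Let $K\in\mathcal{F}_0^3$ be origin-symmetric. Then $\mathcal{M}(K)\geq1$, with equality only for ellipsoids. In particular, $H_K$ takes the value $1$ if $V(K)=\kappa_3$. Moreover, with an absolute constant $\gamma$,
\[(d_{\mathcal{BM}}(K,B)-1)^4\leq\gamma(\mathcal{M}(K)-1)\leq\gamma(\mathcal{R}_{-3}(K)-1).\]
\end{theorem}

No closeness to an ellipsoid is assumed here, and the first estimate uses no lower bound on $H_K$. By Theorem~\ref{thm:negative}, no such one-sided statement holds for $n\geq36$. We do not settle the question for $4\leq n\leq35$, or for non-symmetric bodies in $\mathbb{R}^3$.

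\section{Background}

The facts in this section are classical; see \cite{Sch14}. Integrals with respect to $\sigma$ are over $S^{n-1}$, and $\fint$ denotes the mean value with respect to $\sigma$.

For $K\in\mathcal{K}_0^n$, the polar body satisfies
\[V(K^*)=\frac1n\int h_K^{-n}d\sigma=\frac1{n!}\int_{\mathbb{R}^n}e^{-h_K(y)}dy.\]
The Santal\'o point $s(K)$ of $K\in\mathcal{K}^n$ is the unique minimizer of $V((K-z)^*)$ over $z\in\operatorname{int}K$. It depends continuously on $K$, and
\begin{equation}\label{eq:santalo-point}
s(K)=0\quad\Longrightarrow\quad\int h_K^{-n-1}(u)\,u\,d\sigma(u)=0.
\end{equation}
We put $K^s=(K-s(K))^*$ and
\[\mathcal{P}(K)=\frac{V(K)V(K^s)}{\kappa_n^2}.\]
The Blaschke--Santal\'o inequality says that $\mathcal{P}\leq1$. For origin-symmetric bodies, Kuperberg \cite{Kup08} proved that
\begin{equation}\label{eq:kuperberg}
\mathcal{P}(K)\geq\frac{2^n(n!)^2}{(2n)!}\geq2^{-n}.
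\end{equation}

Let $S_K$ be the surface area measure of $K\in\mathcal{K}_0^n$. For $\varphi\in C(S^{n-1})$, consider the Wulff shapes
\[K_t=\{x:\ x\cdot u\leq h_K(u)e^{-t\varphi(u)}\ \text{ for all }u\in S^{n-1}\}.\]
They converge to $K$ as $t\to0$, and Aleksandrov's variational lemma gives
\begin{equation}\label{eq:aleksandrov}
V(K_t)=V(K)-t\int\varphi h_K\,dS_K+o(t).
\end{equation}

Extend $h_K$ to $\mathbb{R}^n$ by homogeneity. At $\sigma$-almost every $u$ it has a second order Taylor expansion. The function $f_K(u):=\det(D^2h_K(u)|_{u^\perp})$ is the density of the absolutely continuous part of $S_K$; see also \cite{Hug96}. For $U=h_K^2/2$ we have $D^2U=h_KD^2h_K+Dh_K\otimes Dh_K$. Since $D^2h_K(u)u=0$ and $Dh_K(u)\cdot u=h_K(u)$,
\begin{equation}\label{eq:MA}
\det D^2U=h_K^{n+1}f_K\quad\text{a.e. on }S^{n-1}.
\end{equation}

Finally, let $K\in\mathcal{F}_0^n$. The affine isoperimetric inequality reads
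\[\int H_K^{\frac1{n+1}}h_Kf_K\,d\sigma=\int f_K^{\frac n{n+1}}d\sigma\leq n\kappa_n^{\frac2{n+1}}V(K)^{\frac{n-1}{n+1}}.\]
As $\int h_Kf_Kd\sigma=nV(K)$, it follows that
\begin{equation}\label{eq:min}
\min H_K\leq\frac{\kappa_n^2}{V(K)^2},\qquad\text{and so}\qquad\mathcal{M}(K)\leq\mathcal{R}_{-n}(K).
\end{equation}
Also, $nV(K^*)=\int H_Kh_Kf_Kd\sigma\leq nV(K)\max H_K$. Therefore
\begin{equation}\label{eq:MP}
\mathcal{M}(K)\geq\mathcal{P}(K).
\end{equation}

\section{An obstacle problem for the polar volume}

Throughout this section $\Gamma$ is a closed subgroup of $O(n)$, possibly trivial. We first show that a weak upper bound on the centro-affine curvature survives smoothing. Because of this, no regularity theory for the obstacle problem is needed.

\begin{lemma}\label{lem:smoothing}
Let $L\in\mathcal{K}_0^n$ be $\Gamma$-invariant, and suppose that $h_L^{n+1}dS_L\geq\lambda\,d\sigma$ for some $\lambda>0$. Then $L$ is the Hausdorff limit of $\Gamma$-invariant bodies $L_j\in\mathcal{F}_0^n$ with $H_{L_j}\leq1/\lambda$.
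\end{lemma}

\begin{proof}
Put $U=h_L^2/2$. By \eqref{eq:MA}, $\det D^2U\geq\lambda$ almost everywhere on $S^{n-1}$. Choose smooth probability densities $\eta_j$ on $SO(n)$ that are invariant under conjugation by $O(n)$ and whose supports shrink to the identity. Define
\[U_j(y)=\int_{SO(n)}U(gy)\,\eta_j(g)\,dg.\]
Then $U_j$ is convex, $2$-homogeneous and $\Gamma$-invariant, and it is smooth and positive away from the origin. Hence $\sqrt{2U_j}$ is the support function of a $\Gamma$-invariant body $L_j\in\mathcal{K}_0^n$, and $L_j\to L$.

Fix $u\in S^{n-1}$. For almost every $g$, the function $U$ has a second order expansion at $gu$. The second difference quotients of $U$ are non-negative, so Fatou's lemma gives the matrix inequality
\[D^2U_j(u)\geq\int_{SO(n)}g^TD^2U(gu)\,g\ \eta_j(g)\,dg.\]
On positive semi-definite matrices, $\det^{1/n}$ is monotone and concave. Thus $\det D^2U_j(u)\geq\lambda$. By \eqref{eq:MA}, $L_j\in\mathcal{F}_0^n$ and $H_{L_j}\leq1/\lambda$.
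\end{proof}

For a $\Gamma$-invariant $P\in\mathcal{K}^n$ and $\theta\in(0,1)$, define
\[\Pi_\theta(P,\Gamma)=\sup\{\mathcal{P}(L):\ L\in\mathcal{K}^n\text{ is }\Gamma\text{-invariant},\ L\subseteq P,\ V(L)=\theta V(P)\}.\]
This class contains a homothetic copy of $P$, so $0<\Pi_\theta(P,\Gamma)\leq1$.

\begin{theorem}\label{thm:obstacle}
There is a $\Gamma$-invariant body $K\in\mathcal{F}^n$ such that
\[K\subseteq P,\qquad V(K)>\theta V(P),\qquad\mathcal{M}(K-s(K))<\frac{\Pi_\theta(P,\Gamma)}{1-\theta}.\]
\end{theorem}

\begin{proof}
Write $\Pi=\Pi_\theta(P,\Gamma)$ and $v=\theta V(P)$. When $c=\Pi/(1-\theta)$ we have $(\Pi-c)/v=-c/V(P)$. We may therefore fix $c$ with $0<c<\Pi/(1-\theta)$ and
\begin{equation}\label{eq:choice}
\frac{\Pi-c}v<\frac{V(P^s)}{\kappa_n^2}-\frac c{V(P)}.
\end{equation}
Consider the continuous functional
\[J(L)=\frac{V(L^s)}{\kappa_n^2}-\frac c{V(L)}=\frac{\mathcal{P}(L)-c}{V(L)}\]
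on the $\Gamma$-invariant convex bodies $L\subseteq P$ with $V(L)\geq v$. By the Blaschke selection theorem, $J$ has a maximizer $L$. If $V(L)=v$, then \eqref{eq:choice} gives $J(L)\leq(\Pi-c)/v<J(P)$, which is impossible. Hence $V(L)>v$.

The point $s(L)$ is fixed by $\Gamma$. After translating $P$ and $L$, we may assume that $s(L)=0$. Put $h=h_L$. Let $\varphi\geq0$ be continuous and $\Gamma$-invariant, and let $L_t$ be the Wulff shape of $h_t=he^{-t\varphi}$. For small $t\geq0$, the body $L_t$ is $\Gamma$-invariant, lies in $L$, and has volume greater than $v$. Thus $J(L_t)\leq J(L)$.

Let $z_t=s(L_t)$, so that $z_t\to0$ as $t\to0$. Using $h_{L_t}\leq h_t$ and the convexity of $r\mapsto r^{-n}$, we obtain
\begin{align*}
V(L_t^s)&\geq\frac1n\int(h_t-z_t\cdot u)^{-n}d\sigma\\
&\geq\frac1n\int h_t^{-n}d\sigma+z_t\cdot\int h_t^{-n-1}u\,d\sigma\\
&=V(L^s)+t\int\varphi h^{-n}d\sigma+o(t).
\end{align*}
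In the last step we used $\int h_t^{-n-1}u\,d\sigma=O(t)$, which follows from \eqref{eq:santalo-point}. Together with \eqref{eq:aleksandrov} and $J(L_t)\leq J(L)$, this yields
\[\frac1{\kappa_n^2}\int\varphi h^{-n}d\sigma\leq\frac c{V(L)^2}\int\varphi h\,dS_L.\]
Both measures are $\Gamma$-invariant. By averaging over $\Gamma$, the inequality extends to every continuous $\varphi\geq0$. Consequently
\[h^{n+1}dS_L\geq\lambda\,d\sigma,\qquad\lambda=\frac{V(L)^2}{c\,\kappa_n^2}.\]

Take $L_j$ from Lemma~\ref{lem:smoothing}, and choose $r_j\to1$ such that $K_j=r_jL_j\subseteq L$. Then $V(K_j)\to V(L)>v$ and $s(K_j)\to0$. A translation does not change $f_{K_j}$, so
\[H_{K_j-s(K_j)}(u)=r_j^{-2n}H_{L_j}(u)\left(\frac{h_{K_j}(u)}{h_{K_j}(u)-s(K_j)\cdot u}\right)^{n+1}\leq\frac{1+o(1)}\lambda\]
uniformly in $u$. Hence $\limsup_j\mathcal{M}(K_j-s(K_j))\leq c<\Pi/(1-\theta)$, and $K=K_j$ has the required properties for large $j$.
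\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
Apply Theorem~\ref{thm:obstacle} with the trivial group. By the Blaschke--Santal\'o inequality, $\Pi_\theta\leq1$.
\end{proof}

\section{The volume product inside the cube}

We now estimate $\Pi_\theta$ for the cube, by means of a functional Santal\'o inequality with unequal exponents. Its limiting case $t=\infty$ is the toric Moser--Trudinger inequality for a product of projective lines; cf. \cite{BB13,CK15}. The proof follows the transport and induction scheme of the Pr\'ekopa--Leindler inequality. See \cite{FGZ21} for transport proofs of inverse Santal\'o inequalities.

\begin{lemma}\label{lem:functional}
Let $t\geq3$ and $C_t=\frac e2\exp(0.074/t)$. Suppose that $F:[0,1]^n\to[0,\infty)$ and $G:[0,\infty)^n\to[0,\infty)$ are measurable, non-increasing in each variable, and satisfy $F(x)^{t+1}G(y)\leq e^{-x\cdot y}$ for all $x,y$. Then
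\[\left(\int F\right)^{t+1}\int G\leq C_t^n.\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $G$ has bounded support.

\emph{Case $n=1$.} We may assume that $a=\int F$ and $b=\int G$ are positive. Define $X,Y$ on $[0,1)$ by
\[\int_0^{X(u)}F=ua,\qquad\int_0^{Y(u)}G=ub,\qquad X(0)=Y(0)=0.\]
These functions are increasing, convex and bounded, and $X\leq1$. Almost everywhere, $X'=a/F(X)$ and $Y'=b/G(Y)$. The derivatives are integrable and bounded away from zero, so their logarithms are integrable. The hypothesis gives
\begin{equation}\label{eq:start}
\log(a^{t+1}b)\leq\int_0^1\big((t+1)\log X'+\log Y'-XY\big)\,du.
\end{equation}

Put $\omega(u)=\int_u^1X$. Then $\int_0^1XY=\int_0^1\omega Y'$, and $\log Y'-\omega Y'\leq-\log\omega-1$. Moreover,
\[\omega(u)=\frac{1-u^2}2\int_0^1m(u,r)X'(r)\,dr,\qquad m(u,r)=\frac{2(1-\max\{u,r\})}{1-u^2},\]
and $m(u,\cdot)$ is a probability density. By Jensen's inequality and the identity $\int_0^1\log\frac{1-u^2}2\,du=\log2-2$,
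\[\int_0^1\log\omega\geq\log2-2+\int_0^1k\log X',\]
where
\[k(r)=\int_0^1m(u,r)\,du=2\log2-(1+r)\log(1+r)-(1-r)\log(1-r).\]
Let $D=1-k$. Then $\int_0^1D=0$ and $D\geq1-2\log2>-0.39$. Inserting these estimates into \eqref{eq:start}, we find
\[\log(a^{t+1}b)\leq\log\frac e2+\int_0^1(t+D)\log X'.\]

The function $1+D/t$ is a probability density, and $\int_0^1X'\leq1$. A second application of Jensen's inequality gives
\[\int_0^1(t+D)\log X'\leq\int_0^1(t+D)\log\Big(1+\frac Dt\Big)=t\int_0^1\psi\Big(\frac Dt\Big),\]
where $\psi(x)=(1+x)\log(1+x)-x$. We have $D/t\geq-0.13$. For $x\geq-0.13$, the convexity of $\tau\mapsto(1+\tau x)^{-1}$ shows that
\[\psi(x)=x^2\int_0^1\frac{1-\tau}{1+\tau x}\,d\tau\leq x^2\left(\frac13+\frac1{6(1+x)}\right)\leq0.525\,x^2.\]

It remains to compute $\int_0^1D^2$. With $p=(1+r)/2$ we have $k=-2p\log p-2(1-p)\log(1-p)$. The beta integrals
\[\int_0^1p^2\log^2p\,dp=\frac2{27},\qquad\int_0^1p(1-p)\log p\,\log(1-p)\,dp=\frac{37-3\pi^2}{108}\]
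give $\int_0^1k^2=(30-2\pi^2)/9$. Hence $\int_0^1D^2=(21-2\pi^2)/9<0.1401$. Since $0.525\cdot0.1401<0.074$, the case $n=1$ is proved.

\emph{Case $n>1$.} Write $x=(x',x_n)$ and $y=(y',y_n)$. Apply the statement in dimension $n-1$ to $F(\cdot,x_n)$ and $e^{x_ny_n}G(\cdot,y_n)$. This gives
\[\left(\int F(x',x_n)\,dx'\right)^{t+1}C_t^{1-n}\int G(y',y_n)\,dy'\leq e^{-x_ny_n}.\]
Both marginals are non-increasing, so the case $n=1$ completes the induction.
\end{proof}

\begin{theorem}\label{thm:cube}
Let $L\subseteq[-1,1]^n$ be an unconditional convex body with $V(L)=\theta2^n$. Then for every $t\geq3$,
\[\mathcal{P}(L)\leq\theta^{-t}\sqrt{\frac{\pi(n+1)}2}\,\left(\frac e\pi\right)^ne^{0.074\,n/t}.\]
\end{theorem}

\begin{proof}
On the positive orthant, let $F$ be the indicator function of $L$ and let $G=e^{-h_L}$. Since $L$ is unconditional, these functions are non-increasing in each variable, and
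\[\int F=\theta,\qquad\int G=2^{-n}n!\,V(L^*).\]
For $x\in L$ we have $h_L(y)\geq x\cdot y$, so Lemma~\ref{lem:functional} applies. It yields
\[V(L)V(L^*)\leq\frac{\theta^{-t}(4C_t)^n}{n!}.\]
By the duplication formula and the log-convexity of the Gamma function,
\[n!\,\kappa_n^2=\frac{(2\pi)^n\,\Gamma(\frac{n+1}2)}{\sqrt\pi\,\Gamma(\frac n2+1)}\geq(2\pi)^n\sqrt{\frac2{\pi(n+1)}}.\]
The claim follows, because $4C_t/(2\pi)=(e/\pi)e^{0.074/t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $P=[-1,1]^n$, let $\Gamma$ be the group generated by the coordinate reflections, and take $\theta=t/(t+1)$ with $t\geq3$. Theorems~\ref{thm:obstacle} and~\ref{thm:cube} provide an unconditional $K\in\mathcal{F}_0^n$ with
\begin{equation}\label{eq:final}
\mathcal{M}(K)<\frac{(t+1)^{t+1}}{t^t}\sqrt{\frac{\pi(n+1)}2}\,\left(\frac e\pi\right)^ne^{0.074\,n/t}.
\end{equation}

For $t=n$, the right-hand side is at most
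\[e^{1.074}\sqrt{\frac\pi2}\,(n+1)^{\frac32}\left(\frac e\pi\right)^n<4(n+1)^{\frac32}\left(\frac e\pi\right)^n.\]
For $t=3$ we use $\log(\pi/e)-0.074/3>0.12$. The right-hand side of \eqref{eq:final} is then at most
\[\frac{256}{27}\sqrt{\frac{\pi(n+1)}2}\;e^{-0.12\,n}.\]
This expression is decreasing for $n\geq36$. At $n=36$ it is less than $1$, since $\frac{256}{27}\sqrt{37\pi/2}<73$ and $e^{4.32}>75$.

Choose whichever of the two values of $t$ gives the smaller bound, and dilate $K$ to volume $\kappa_n$. Then $\max H_K=\mathcal{M}(K)$, which proves the first assertion. The second follows from \eqref{eq:kuperberg} and \eqref{eq:MP}.
\end{proof}

\begin{remark}
A proof of the symmetric Mahler conjecture has recently been announced in \cite{OAI26}. Using it in place of \eqref{eq:kuperberg} improves the lower bound to $(2/\pi)^n$. The $n$-th root of the infimum of $\mathcal{M}$ over origin-symmetric bodies then lies asymptotically between $2/\pi$ and $e/\pi$. Our theorems do not depend on \cite{OAI26}.
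\end{remark}

\section{An inequality in dimension three}

The mean value of $1/H_K$ with respect to $\sigma$ involves second derivatives of $h_K$. In terms of the radial function $\rho_K$, however, it involves only first derivatives. We exploit this in the isotropic position.

\begin{theorem}\label{thm:isotropic}
Let $K\in\mathcal{F}_0^3$ be origin-symmetric, and suppose that
\begin{equation}\label{eq:isotropic}
\int_K(x\cdot\xi)^2dx=\frac{V(K)}3\quad\text{for all }\xi\in S^2.
\end{equation}
Put $w=\rho_K^2$ and $w_0=\fint w$. Then $1\leq w\leq10/3$, and
\[\fint h_K^4f_K\leq\frac{V(K)^2}{\kappa_3^2}-\frac14\fint(w-w_0)^2.\]
\end{theorem}

\begin{proof}
Write $\rho=\rho_K$, and let $\nabla$ be the gradient on $S^2$.

\emph{Step 1: consequences of isotropy.} These are standard. Fix $\xi\in S^2$, put $h=h_K(\xi)$, and let $A(r)$ be the area of $K\cap\{x\cdot\xi=r\}$. By Brunn's theorem, $\sqrt A$ is even and concave on $[-h,h]$. Hence on $[0,h)$ the function $A$ is non-increasing, while $A(r)/(h-r)^2$ is non-decreasing. The second moment of $A/V(K)$ therefore lies between those of the probability densities proportional to $(h-|r|)^2$ and to $1$ on $[-h,h]$. That is, $h^2/10\leq1/3\leq h^2/3$. Consequently
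\[B\subseteq K\subseteq RB,\qquad R=\sqrt{10/3},\]
and $1\leq w\leq10/3$.

In polar coordinates, \eqref{eq:isotropic} says that $\rho^5$ is orthogonal to the spherical harmonics of degree two, and that $\fint\rho^5=\frac53\fint\rho^3$. Chebyshev's inequality gives $\fint\rho^5\geq\fint\rho^2\fint\rho^3$. Thus $1\leq w_0\leq5/3$.

\emph{Step 2: a gradient term.} At the boundary point $x=\rho(u)u$, with outer unit normal $\nu$, we have
\[x\cdot\nu=\rho z^{-\frac12},\qquad z:=1+\frac{|\nabla\rho|^2}{\rho^2}.\]
The measure $(x\cdot\nu)\,d\mathcal{H}^2$ on $\partial K$ corresponds to $\rho^3d\sigma$. Hence
\[\int h_K^4f_K\,d\sigma=\int_{\partial K}(x\cdot\nu)^4d\mathcal{H}^2=\int\rho^6z^{-\frac32}d\sigma.\]
Since $x\cdot\nu\geq1$, we have $1\leq z\leq\rho^2$. On this interval the convex function $z^{-3/2}$ lies below its chord. Where $\rho>1$, this gives
\[\rho^6z^{-\frac32}\leq\rho^6-\rho^6\,\frac{1-\rho^{-3}}{\rho^2-1}\,(z-1)=\rho^6-\left(1+\frac1{\rho^2+\rho}\right)\rho^2|\nabla\rho|^2.\]
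Where $\rho=1$ we have $\nabla\rho=0$, and the resulting inequality is trivial. Put $\beta=1.19$, so that $\beta<1+1/(R^2+R)$. As $V(K)/\kappa_3=\fint\rho^3$, we obtain
\begin{equation}\label{eq:deficit}
\begin{split}
\frac{V(K)^2}{\kappa_3^2}-\fint h_K^4f_K&\geq\frac\beta4\fint|\nabla w|^2-\left(\fint\rho^6-\Big(\fint\rho^3\Big)^2\right)\\
&\geq\frac\beta4\fint|\nabla w|^2-\fint\big(w^{\frac32}-w_0^{\frac32}\big)^2.
\end{split}
\end{equation}

\emph{Step 3: the spectral gap.} Let $w_2$ be the component of $w$ of degree two. The function $w$ is even, and the non-zero eigenvalues of $-\Delta$ on even functions are $6,20,42,\dots$. Therefore
\[\fint|\nabla w|^2\geq20\fint(w-w_0)^2-14\fint w_2^2.\]
Define functions $p,q$ on $S^2$ by
\[p=\int_0^1\big((1-\tau)w_0+\tau w\big)^{\frac12}d\tau,\qquad q=\int_0^1\big((1-\tau)w_0+\tau w\big)^{\frac32}d\tau.\]
Then
\[w^{\frac32}-w_0^{\frac32}=\tfrac32p\,(w-w_0),\qquad w^{\frac52}-w_0^{\frac52}=\tfrac52q\,(w-w_0).\]
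By Step 1, $w^{5/2}$ has no component of degree two. So $w_2$ is also the component of degree two of
\[(w-w_0)-\tfrac1{10}\big(w^{\frac52}-w_0^{\frac52}\big)=\left(1-\frac q4\right)(w-w_0).\]
Using Bessel's inequality in \eqref{eq:deficit}, we arrive at
\begin{equation}\label{eq:Phi}
\frac{V(K)^2}{\kappa_3^2}-\fint h_K^4f_K\geq\frac\beta4\fint(20-\Phi)(w-w_0)^2,
\end{equation}
where $\Phi=9p^2/\beta+14(1-q/4)^2$.

\emph{Step 4: $\Phi\leq19$.} Both $p$ and $q$ increase with $w_0$ and $w$. At $(w_0,w)=(5/3,10/3)$ their values are $p=1.573\ldots$ and $q=4.007\ldots$. Hence $1\leq p^2\leq5/2$ and $q\leq4.01$. Jensen's inequality gives $q\geq p^3$. Since $1-p^3/4>0.01$, it follows that $|1-q/4|\leq1-p^3/4$. With $a=p^2\in[1,5/2]$,
\[\Phi\leq\frac{9a}\beta+14\left(1-\frac{a^{3/2}}4\right)^2.\]
The right-hand side has second derivative $\frac{21}4(a-a^{-1/2})\geq0$ in $a$. It is less than $15.5$ at $a=1$, and less than $19$ at $a=5/2$. So $\Phi\leq19$, and \eqref{eq:Phi} proves the theorem.
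\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The quantities $\mathcal{M}$, $\mathcal{R}_{-3}$ and $d_{\mathcal{BM}}(\cdot,B)$ are $GL(3)$ invariant, so we may assume \eqref{eq:isotropic}. We have
\[h_K^4f_K\geq\frac1{\max H_K}=\frac{V(K)^2}{\kappa_3^2\,\mathcal{M}(K)}.\]
Theorem~\ref{thm:isotropic} now gives
\begin{equation}\label{eq:stab}
\frac14\fint(w-w_0)^2\leq\frac{V(K)^2}{\kappa_3^2}\left(1-\frac1{\mathcal{M}(K)}\right).
\end{equation}
Hence $\mathcal{M}(K)\geq1$, and equality forces $K$ to be a ball in this position. If $V(K)=\kappa_3$, then \eqref{eq:min} gives $\min H_K\leq1\leq\max H_K$, so $H_K$ takes the value $1$.

Since $K\subseteq RB$, the right-hand side of \eqref{eq:stab} is at most $R^6(\mathcal{M}(K)-1)$. By Step 2 above, $|\nabla\rho|^2\leq\rho^2(\rho^2-1)$. Thus $w$ is Lipschitz with an absolute constant. Let $\delta=\max|w-w_0|\leq7/3$. Then $|w-w_0|\geq\delta/2$ on a spherical cap whose radius is an absolute constant times $\delta$. It follows that $\delta^4\leq C\fint(w-w_0)^2$ with an absolute constant $C$. Finally, because $\rho\geq1$,
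\[d_{\mathcal{BM}}(K,B)-1\leq\max\rho-\min\rho\leq\tfrac12(\max w-\min w)\leq\delta.\]
This proves the first stability estimate. The second is \eqref{eq:min}.
\end{proof}

\begin{remark}
Symmetry is used twice in Theorem~\ref{thm:isotropic}: for the inclusions in Step 1, and to exclude the harmonics of degrees one and three in Step 3. We do not know whether $\mathcal{M}\geq1$ on all of $\mathcal{F}_0^3$. For origin-symmetric bodies, Theorems~\ref{thm:negative} and~\ref{thm:three} place the first dimension in which the comparison fails between $4$ and $36$.
\end{remark}

\end{document}
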